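\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ld}{\lambda}
\newcommand{\ft}{\widehat}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
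\newcommand{\nw}[1]{\|#1\|_{(\omega)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Second order asymptotics for focusing Gibbs measures]
{Second order asymptotics and the critical window for the focusing Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the frequency-truncated focusing Gibbs measures on the $d$-dimensional torus with an $L^2$-critical or supercritical power and a Gaussian base field of any real order $s>\frac d2$. We determine the logarithm of the partition function up to an error $O(\log N)$, locally uniformly in the size of the $L^2$-cutoff. As a consequence, the critical divergence rate found by Greco, Li, Liang, Oh, and Wang for integer $s$ holds for all $s>\frac d2$, with a power-saving remainder. We identify the second term when $d=1$ or $2s<d+\frac{2d}{d+1}$, and we show that for even powers and $d\ge2$ the remainder is governed by the lattice point discrepancy of the ball. For the quintic model on the circle, we prove that the phase transition of the truncated measure takes place at a distance of order $N^{-1}\log N$ above the ground state mass, and we locate it explicitly up to $o(N^{-1})$.
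\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Focusing Gibbs measures}

Let $\T^d=(\R/\Z)^d$ and $s>\frac d2$. We write $\mu$ for the Gaussian measure on mean-zero functions with formal density $\exp(-\frac12\|u\|_{\dot H^s}^2)$. It is the law of
\[
u(x)=\sum_{n\in\Z^d\setminus\{0\}}\frac{g_n}{(2\pi|n|)^s}e^{2\pi in\cdot x},
\]
where the real and imaginary parts of the $g_n$ are independent standard Gaussians.\footnote{Thus $\E|g_n|^2=2$. This is the normalization that agrees with the formal density and with the variational formula used in \cite{GLLOW}.} Let $\PP_N$ be the projection onto the frequencies $|n|\le N$, $N\in\N$. Given $p>2$ and $K>0$, our object of study is the truncated focusing Gibbs measure
\begin{equation}\label{Gibbs}
d\rho_{K,N}(u)=Z_{K,N}^{-1}\,\ind_{\{\|\PP_Nu\|_{L^2}\le K\}}\exp\bigg(\frac1p\int_{\T^d}|\PP_Nu|^pdx\bigg)d\mu(u)
\end{equation}
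and its partition function $Z_{K,N}$.

Such measures were introduced by Lebowitz, Rose, and Speer \cite{LRS} as equilibrium states of the nonlinear Schr\"odinger equation; see also Bourgain \cite{BO94}. The exponent $p=\frac{4s}d+2$ is critical. For this exponent, let $Q$ be an optimizer of the Gagliardo-Nirenberg-Sobolev inequality on $\R^d$, normalized so that the sharp inequality reads
\begin{equation}\label{GNS}
\frac1p\|f\|_{L^p}^p\le\frac12\bigg(\frac{\|f\|_{L^2}}{\|Q\|_{L^2}}\bigg)^{p-2}\|f\|_{\dot H^s}^2.
\end{equation}
The untruncated measure is normalizable for $K<\|Q\|_{L^2}$ and is not normalizable for $K>\|Q\|_{L^2}$. For $p>\frac{4s}d+2$ it is never normalizable. See \cite{LRS,OST1} for $d=s=1$, and Liang and Wang \cite{LW} for the general case. When $d=s=1$, Oh, Sosoe, and Tolomeo \cite{OST1} proved normalizability also at $K=\|Q\|_{L^2}$.

The rate of divergence was found by Greco, Li, Liang, Oh, and Wang \cite{GLLOW}, building on work of Oh, Seong, and Tolomeo \cite{OST2}. Let $\PP$ be the Fourier projection onto the unit ball $B_1\subset\R^d$, and set
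\begin{equation}\label{CK}
\CC_K=\sup\Big\{\frac1p\|f\|_{L^p(\R^d)}^p-\frac12\|f\|^2_{\dot H^s(\R^d)}:\ f=\PP f,\ \|f\|_{L^2(\R^d)}=K\Big\}.
\end{equation}
The main theorem of \cite{GLLOW} states that, for \emph{integer} $s>\frac d2$, $p=\frac{4s}d+2$, and fixed $K>\|Q\|_{L^2}$,
\begin{equation}\label{old1}
\log Z_{K,N}=\CC_KN^{2s}+o(N^{2s}).
\end{equation}
For non-integer $s$, the lower bound is proved there and the upper bound is left open. For $p>\frac{4s}d+2$, the same paper shows that
\begin{equation}\label{old2}
\log Z_{K,N}=C_B\frac{K^p}pN^{\gamma}+o(N^\gamma),\qquad\gamma=\frac{dp}2-d,
\end{equation}
where $C_B$ is the best constant in Bernstein's inequality $\|\PP f\|_{L^p}^p\le C_B\|f\|_{L^2}^p$ on $\R^d$.

In this paper we remove the restriction $s\in\N$, describe the remainder in \eqref{old1}, and determine, for $d=s=1$, how the divergence sets in when $K$ approaches $\|Q\|_{L^2}$ as $N\to\infty$.

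\subsection{Main results}

Let $p=\frac{4s}d+2$ and $K>\|Q\|_{L^2}$. Denote by $\GG_K$ the set of maximizers in \eqref{CK}. We will see that $\GG_K$ is not empty, and that each $U\in\GG_K$ has a Fourier transform which is continuous on $B_1$ and a positive Lagrange multiplier
\[
\nu_U=K^{-2}\big(\|U\|_{L^p}^p-\|U\|_{\dot H^s}^2\big).
\]
We set
\[
\Ss(\nu)=\int_{B_1}\log\Big(1+\frac{\nu}{(2\pi|\xi|)^{2s}}\Big)d\xi,\qquad\Ss_K=\min_{U\in\GG_K}\Ss(\nu_U)>0,
\]
and we write $\Delta_d(N)=\#\{n\in\Z^d:|n|\le N\}-|B_1|N^d$.

\begin{theorem}[critical case]\label{THM:1}
Let $d\in\N$, let $s>\frac d2$ be real, and let $p=\frac{4s}d+2$ and $K>\|Q\|_{L^2}$. The following hold as $N\to\infty$.

\smallskip
\noindent\textup{(i)} We have
\[
\log Z_{K,N}=\CC_KN^{2s}-\Ss_KN^d+o(N^d)+O\big(N^{2s-\frac{2d}{d+1}}\big).
\]

\noindent\textup{(ii)} If $d=1$, then $\log Z_{K,N}=\CC_KN^{2s}+(c_K+o(1))N^{\max(1,2s-1)}$, where
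\[
c_K=\sup_{U\in\GG_K}\Big\{\ind_{s\ge1}\Big(s\,\CC_K-\frac{\nu_U}2|\ft U(0)|^2\Big)-\ind_{s\le1}\,\Ss(\nu_U)\Big\}.
\]

\noindent\textup{(iii)} If $d\ge2$ and $p$ is an even integer, then
\[
\log Z_{K,N}=\CC_KN^{2s}+\frac{2s\,\CC_K}{d|B_1|}N^{2s-d}\Delta_d(N)+O(N^{2s-2}).
\]
\end{theorem}

\begin{remark}\rm
Part (i) contains \eqref{old1} for every real $s>\frac d2$, and it identifies the second term when $2s<d+\frac{2d}{d+1}$. In the setting of (iii), for $0<\vartheta\le2$, the remainder in \eqref{old1} is $O(N^{2s-\vartheta})$ if and only if $\Delta_d(N)=O(N^{d-\vartheta})$. When $d=2$, the exponent $p=2s+2$ is even exactly when $s\in\N$. Hence, in the two-dimensional cases treated in \cite{GLLOW}, finding the best exponent $\vartheta\le 2$ is equivalent to the Gauss circle problem for integer radii. When $d\ge2$, $2s\ge d+\frac{2d}{d+1}$, and $p$ is not even, we obtain the bound in (i) but do not identify the second term.
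\end{remark}

Next, we let $K$ depend on $N$ in the model of \cite{LRS,OST1}. Set
\begin{equation}\label{dstar}
b=2+\frac{\sqrt3\,\Gamma(\frac14)^4}{8\pi}\approx13.91,\qquad
\delta_N^*=\frac1{\pi^2N}\bigg(b\log\Big(\frac{8\sqrt3\,e}{b}N\log N\Big)-1\bigg).
\end{equation}

\begin{theorem}[critical window]\label{THM:2}
Let $d=s=1$ and $p=6$. Let $K_N^2=\|Q\|_{L^2}^2+\delta_N$, where $\delta_N\to0$.

\smallskip
\noindent\textup{(i)} If $\limsup_{N\to\infty}N(\delta_N-\delta_N^*)<0$, then $Z_{K_N,N}$ has a finite positive limit, and $\rho_{K_N,N}$ converges in total variation to the untruncated Gibbs measure with $K=\|Q\|_{L^2}$.

\smallskip
\noindent\textup{(ii)} If $\liminf_{N\to\infty}N(\delta_N-\delta_N^*)>0$, then
\[
\log Z_{K_N,N}=(1+o(1))\frac{\pi^4N^2(\delta_N-\delta_N^*)}{2(\log\delta_N)^2}\longrightarrow\infty.
\]
\end{theorem}

\begin{remark}\rm
Combining (ii) with Theorem \ref{THM:1} by a diagonal argument, we find that $\CC_K=(1+o(1))\frac{\pi^4\delta}{2(\log\delta)^2}$ as $\delta=K^2-\|Q\|_{L^2}^2\downarrow0$. Thus (ii) can be written as
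\[
\log Z_{K_N,N}=(1+o(1))\Big(1-\frac{\delta_N^*}{\delta_N}\Big)\CC_{K_N}N^2.
\]
In this regime, the rate in \eqref{old1} is therefore correct precisely when $N\delta_N/\log N\to\infty$.
\end{remark}

We also refine \eqref{old2}. Let $T_B$ be the infimum of $\|f\|_{\dot H^s}^2$ over all $f=\PP f$ with $\|f\|_{L^2}=1$ and $\|f\|_{L^p}^p=C_B$. Such functions exist; see Section \ref{SEC:5}.

\begin{theorem}[supercritical case]\label{THM:3}
Let $d\in\N$, $s>\frac d2$, $p>\frac{4s}d+2$, and $K>0$. Then
\[
\log Z_{K,N}=C_B\frac{K^p}pN^\gamma-T_B\frac{K^2}2N^{2s}+o(N^{2s})+O\big(N^{\gamma-\frac{2d}{d+1}}\big).
\]
\end{theorem}

All three theorems come from one formula. Let $X_N$ be the space of trigonometric polynomials with frequencies in $\{0<|n|\le N\}$, and let $a_n=(2\pi|n|)^{2s}$. For $\om\ge0$, define
\begin{gather*}
\nw u^2=\|u\|_{\dot H^s}^2+\om\|u\|_{L^2}^2,\qquad S_N(\om)=\min_{0\ne u\in X_N}\frac{\nw u^2}{\|u\|_{L^p}^2},\\
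A_N(\om)=\Big(\frac12-\frac1p\Big)S_N(\om)^{\frac p{p-2}},\qquad\Lambda_N(\om)=\sum_{0<|n|\le N}\log\Big(1+\frac\om{a_n}\Big).
\end{gather*}
Here $A_N(\om)$ is the action of the ground state with frequency $\om$, and $\Lambda_N(\om)$ is the cost of adding the mass term $\om$ to the Gaussian field. Finally, set
\[
\Psi_{K,N}(\om)=\frac{K^2}2\om-A_N(\om)-\Lambda_N(\om),\qquad\Phi_{K,N}=\max_{\om\ge0}\Psi_{K,N}(\om).
\]

\begin{theorem}\label{THM:4}
Let $d\in\N$, $s>\frac d2$, and $p\ge\frac{4s}d+2$. For large $N$, uniformly for $K$ in a compact subset of $(0,\infty)$, we have
\[
-C\le\log Z_{K,N}-\Phi_{K,N}\le C\log N.
\]
If $\Phi_{K,N}\ges N^\gamma$, as is the case in Theorems \ref{THM:1} and \ref{THM:3}, then the lower bound improves to $d\log N-C$. In particular, the order of the error is optimal.
\end{theorem}

The proofs in \cite{GLLOW} rest on the Bou\'e-Dupuis formula. We argue instead by a finite-dimensional change of variables. On a thin shell of the $L^p$-norm, we choose the matching frequency $\om$ and complete a square, which leads to the map $u\mapsto u-\nabla F(u)$, $F(u)=\frac1p\|u\|_{L^p}^p$. We then cover the shell by polynomially many convex sets, on each of which this map is injective along a subspace of bounded codimension (Lemma \ref{LEM:key}). The covering comes from Maurey's empirical method \cite{Pis}, applied to the Hessian of $F$. It is in the spirit of the coverings of gradients in nonlinear large deviations \cite{CD,Aug}. No uniqueness or non-degeneracy of the maximizers in \eqref{CK} is needed.

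The picture of a soliton sharing its mass with a Gaussian background is not new. It appears in the study of large tori by Tolomeo and Weber \cite{TW}, and Forlano, H\"ofer, and Tolomeo \cite{FHT} express the leading order of the free energy there, for $2<p<6$, as a maximum over one parameter. For the untruncated quintic measure with a massive base field, Zhang, Zhao, and Zong \cite{ZZZ} computed the exponential cost of concentration at and below the threshold. That cost corresponds to the summand $2$ in the constant $b$; the other summand comes from the mean-zero condition. The duality between action and energy in Lemma \ref{LEM:Leg} is a version of a result of Dovetta, Serra, and Tilli \cite{DST}.

Section \ref{SEC:2} contains the deterministic estimates. We prove Theorem \ref{THM:4} in Section \ref{SEC:3}, Theorems \ref{THM:1} and \ref{THM:2} in Section \ref{SEC:4}, and Theorem \ref{THM:3} in Section \ref{SEC:5}.

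\section{Notations and preliminary lemmas}\label{SEC:2}

\subsection{Notations}

We write $A\les B$ if $A\le CB$ with $C$ independent of $N$ and $\om$, and $A\sim B$ if $A\les B\les A$. We abbreviate $\|\cdot\|_{L^q}$ to $\|\cdot\|_q$, and put $\jb x=(1+|x|^2)^{1/2}$ and $\ft f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. Throughout, $s>\frac d2$ and $p\ge\frac{4s}d+2$, so that $p>4$ and $\gamma\ge2s$. We set
\[
\beta=\frac p{p-2}=1+\frac d\gamma,\qquad\theta=\frac{2d}{d+1}.
\]
Note that $1\le\theta\le\frac{d+1}2\le d$. We will use H\"older's inequality in the form
\begin{equation}\label{Holder}
\int|u|^{p-2}\le\Big(\int|u|^2\Big)^{\frac2{p-2}}\Big(\int|u|^p\Big)^{1-\frac2{p-2}}.
\end{equation}

\subsection{The size of the action}

For $\om\ge1$, let
\[
\ell_\om=\min(\om^{\frac1{2s}},N),\qquad\sigma_\om=\sum_{0<|n|\le N}(a_n+\om)^{-1}.
\]

\begin{lemma}\label{LEM:size}
The function $A_N$ is continuous and strictly increasing. For $\om\ge1$, we have $\sigma_\om\sim\ell_\om^d\,\om^{-1}$ and $A_N(\om)\sim\om^\beta\ell_\om^{-d}$.
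\end{lemma}

\begin{proof}
The first claim is clear, since $X_N$ is finite-dimensional. As $2s>d$, we have $\sum_{0<|n|\le N}(a_n+\om)^{-r}\sim\ell_\om^d\om^{-r}$ for $r\ge1$. The inequalities of Hausdorff-Young and H\"older give
\[
\|u\|_p^2\le\nw u^2\Big(\sum_{0<|n|\le N}(a_n+\om)^{-\beta}\Big)^{1/\beta},
\]
which is the lower bound for $A_N$. For the upper bound, take $u=\sum_{0<|n|\le\ell_\om}e^{2\pi in\cdot x}$. Then $\nw u^2\les\om\ell_\om^d$, and $|u(x)|\ges\ell_\om^d$ for $|x|\le c\ell_\om^{-1}$.
\end{proof}

In particular, $A_N(\om)\ges\om(\om N^{-\gamma})^{d/\gamma}$. Hence, for bounded $K$, there is $C_0\ge1$ such that
\begin{equation}\label{large}
\Psi_{K,N}(\om)\le-\tfrac12A_N(\om)\quad\text{for }\om\ge C_0N^\gamma,\qquad\text{and}\qquad A_N(C_0N^\gamma)\sim N^\gamma.
\end{equation}

\subsection{Band-limited ground states}\label{SUBSEC:2.3}

Define $L=L(N)$ by
\[
|B_1|L^d=\#\{n\in\Z^d:|n|\le N\}.
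\]
For $d=1$, this gives $L=N+\frac12$. We identify $\T_L^d=\R^d/L\Z^d$ with the cube $[-\frac L2,\frac L2)^d$. In this subsection, $N$ is large and $(\kappa,\nu)\in[0,1]\times I$, where $I\subset(0,\infty)$ is compact. Estimates are uniform in $(\kappa,\nu)$ unless we say otherwise. Put
\[
m(\xi)=\kappa(2\pi|\xi|)^{2s}+\nu,\qquad q(f)=\kappa\|f\|_{\dot H^s}^2+\nu\|f\|_2^2.
\]
Let $\Sigma=\Sigma(\kappa,\nu)$ be the infimum of $q(f)$ over $f=\PP f\in L^2(\R^d)$ with $\|f\|_p=1$. By Bernstein's inequality, $\Sigma\ge C_B^{-2/p}\nu$. Let $\Sigma_N=\Sigma_N(\kappa,\nu)$ be the corresponding minimum over functions on $\T_L^d$ with frequencies $n/L$, $0<|n|\le N$. The change of variables $f(x)=L^{-d/2}u(x/L)$ shows that
\begin{equation}\label{scale}
A_N(\nu L^\gamma)=L^\gamma\Big(\frac12-\frac1p\Big)\Sigma_N(L^{2s-\gamma},\nu)^\beta.
\end{equation}
Introduce the kernels
\[
G(x)=\int_{B_1}\frac{e^{2\pi ix\cdot\xi}}{m(\xi)}d\xi,\qquad G_N(x)=\frac1{L^d}\sum_{0<|n|\le N}\frac{e^{2\pi ix\cdot n/L}}{m(n/L)}.
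\]
By duality,
\begin{equation}\label{dual}
\Sigma^{-1}=\sup_{\|g\|_{p'}\le1}\jb{G*g,g}.
\end{equation}
If $f$ is a minimizer for $\Sigma$ and $g=|f|^{p-2}f$, then the Euler-Lagrange equation reads
\begin{equation}\label{EL}
f=\Sigma\,G*g,
\end{equation}
and $g$ attains the supremum in \eqref{dual}. The same statements hold on $\T^d_L$ for $\Sigma_N$ and $G_N$. Since $f\in L^2\cap L^\infty$, we have $g\in L^1$, and so $\ft f=\Sigma\ft g/m$ is continuous on $B_1$.

\begin{lemma}\label{LEM:ker}
We have $L=N(1+O(N^{-\theta}))$ and $|G(x)|\les\jb x^{-\theta}$. For $x\in[-\frac L2,\frac L2]^d$,
\[
|G_N(x)-G(x)|\les N^{-\theta},\qquad\text{and hence}\qquad|G_N(x)|\les\jb x^{-\theta}.
\]
\end{lemma}

\begin{proof}
We use the classical smoothing argument for lattice points \cite{Hla}. For the moment, let $L$ be any number with $|N/L-1|\les N^{-\theta}$. Let $\DD$ be the inverse Fourier transform of $\ind_{B_1}$, so that $|\DD(x)|\les\jb x^{-\frac{d+1}2}$, and let $\DD_N(x)=L^{-d}\sum_{|n|\le N}e^{2\pi ix\cdot n/L}$. Put $\eps=L^{-\theta}$. For $r\in[\frac12,2]$, let $\psi_r$ be the convolution of $\ind_{B_r}$ with a standard non-negative mollifier at scale $\eps$. For $x\in[-\frac L2,\frac L2]^d$, Poisson summation gives
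\begin{equation}\label{Poisson}
\begin{split}
\Big|L^{-d}\sum_{n\in\Z^d}\psi_r(n/L)e^{2\pi ix\cdot n/L}-\check\psi_r(x)\Big|
&\les\sum_{k\ne0}|Lk|^{-\frac{d+1}2}\jb{\eps Lk}^{-d}\\
&\les L^{-d}\eps^{-\frac{d-1}2}=\eps.
\end{split}
\end{equation}
Both $\ind_{B_{N/L}}$ and $\psi_1$ lie between $\psi_{1-C\eps}$ and $\psi_{1+C\eps}$. By \eqref{Poisson} at $x=0$, it follows that $L^{-d}\sum_n|\ind_{B_{N/L}}-\psi_1|(n/L)\les\eps$. Also $\|\psi_1-\ind_{B_1}\|_1\les\eps$. Therefore $|\DD_N-\DD|\les L^{-\theta}$ on the cube. The choice $L=N$, $x=0$ gives $\Delta_d(N)=O(N^{d-\theta})$. This is the first claim, and it allows us to take $L=L(N)$ from now on.

Let $\varrho(x)=\jb{\dist(x,L\Z^d\setminus\{0\})}$. By the periodicity of $\DD_N$ and the decay of $\DD$, we have $|\DD_N-\DD|\les\varrho^{-\theta}$ on all of $\R^d$. Let $\zeta=\chi/m$, where $\chi\in C_c^\infty$ equals $1$ on $B_2$. Since $|\partial^\alpha(m^{-1}-\nu^{-1})|\les|\xi|^{2s-|\alpha|}$ on bounded sets, a dyadic decomposition gives $|\check\zeta(y)|\les\jb y^{-d-2s}$. Thus $\jb y^\theta\check\zeta\in L^1$. Now
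\[
G=\check\zeta*\DD,\qquad G_N=\check\zeta*\DD_N-\nu^{-1}L^{-d},
\]
with convolutions on $\R^d$. The claims follow from $\varrho(x-y)^{-1}\les\jb y\varrho(x)^{-1}$ and $\jb{x-y}^{-1}\les\jb y\jb x^{-1}$.
\end{proof}

We call a minimizer $f$ \emph{centered} if $|f(0)|=\|f\|_\infty$.

\begin{lemma}\label{LEM:cpt}
\textup{(i)} Let $N_j\to\infty$ and $(\kappa_j,\nu_j)\to(\kappa,\nu)$, and let $f_j$ be a centered minimizer for $\Sigma_{N_j}(\kappa_j,\nu_j)$. Then a subsequence of $f_j$ converges locally uniformly to a minimizer $f$ for $\Sigma(\kappa,\nu)$.

\smallskip
\noindent\textup{(ii)} Centered minimizers for $\Sigma_N$ satisfy $|f(x)|\le C\jb x^{-\theta}$ on $[-\frac L2,\frac L2]^d$, with $C$ independent of $N,\kappa,\nu$. Hence each $\Sigma(\kappa,\nu)$ has a minimizer with the same bound. Every minimizer for $\Sigma$ satisfies this bound with some $C=C(f)$.
\end{lemma}

\begin{proof}
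Write $\Sigma_j=\Sigma_{N_j}(\kappa_j,\nu_j)$. Testing the torus version of \eqref{dual} with bounded, compactly supported functions and using Lemma \ref{LEM:ker}, we get $\limsup\Sigma_j\le\Sigma$. Hence $\|f_j\|_2\les1$, and $f_j$ is bounded in $C^1$ by Bernstein's inequality. Also $1\le|f_j(0)|^{p-2}\|f_j\|_2^2$. Along a subsequence, $\Sigma_j\to\Sigma_\infty\le\Sigma$ and $f_j\to f$ locally uniformly, where $f\in L^2\cap L^\infty$ and $0<\|f\|_p\le1$. The functions $|f_j|^{p-1}$ are bounded in $L^1$ and the kernels decay uniformly, so we may pass to the limit in \eqref{EL}:
\[
f=\Sigma_\infty\,G*(|f|^{p-2}f).
\]
Thus $f=\PP f$ and $\Sigma\|f\|_p^2\le q(f)=\Sigma_\infty\|f\|_p^p$. This forces $\Sigma_\infty=\Sigma$ and $\|f\|_p=1$, which proves (i).

Since $\|f\|_p=1$, the densities $|f_j|^p$ are tight. By \eqref{Holder}, so are the $|f_j|^{p-2}$. Let $w(x)=\jb x^\theta$, where $|x|$ is the distance to the origin on the torus. Lemma \ref{LEM:ker} gives $w(x)|G_{N_j}(x-y)|\les w(y)$. So \eqref{EL} yields
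\[
\|wf_j\|_\infty\le C\jb R^\theta+C\|wf_j\|_\infty\int_{|y|>R}|f_j|^{p-2}dy.
\]
For large $R$ the last term can be absorbed, and $\|wf_j\|_\infty\les1$. Every sequence of centered minimizers has a subsequence with this property, so the bound is uniform. For a minimizer on $\R^d$, use the same argument with $w=\min(\jb x,T)^\theta$ and let $T\to\infty$.
\end{proof}

\begin{lemma}\label{LEM:comp}
\textup{(i)} We have $\Sigma_N=\Sigma+O(N^{-\theta})$.

\smallskip
\noindent\textup{(ii)} Let $d=1$. For fixed $(\kappa,\nu)$ and any minimizer $f$ for $\Sigma$,
\[
\limsup_{N\to\infty}L(\Sigma_N-\Sigma)\le\nu|\ft f(0)|^2.
\]
If $f_j\to f$ as in Lemma \ref{LEM:cpt}\,\textup{(i)}, then
\[
\liminf_{j\to\infty}L(N_j)\big(\Sigma_{N_j}(\kappa_j,\nu_j)-\Sigma(\kappa_j,\nu_j)\big)\ge\nu|\ft f(0)|^2.
\]

\noindent\textup{(iii)} Let $d\ge2$ and let $p$ be even. Then $-CN^{-2}\le\Sigma_N-\Sigma\le C(\kappa,\nu)N^{-2}$.
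\end{lemma}

\begin{proof}
Let $f$ be a centered minimizer on $\T_L^d$ or a minimizer on $\R^d$. Let $g=|f|^{p-2}f$, and let $g^\flat$ be the restriction of $g$ to $[-\frac L4,\frac L4]^d$. By Lemma \ref{LEM:cpt}\,(ii) and $p>4$,
\begin{equation}\label{tail}
\|g\|_1\les1,\qquad\|g-g^\flat\|_1\les L^{-\theta(p-3)}\|f\|_2^2=o(L^{-\theta}).
\end{equation}
Put $\RR(f)=\iint(G_N-G)(x-y)g^\flat(y)\overline{g^\flat(x)}\,dxdy$. We use $g^\flat$ as a test function in the dual problem on the other space. Since the kernels are bounded, we obtain
\begin{equation}\label{two}
\begin{aligned}
\Sigma_N^{-1}&\le\Sigma^{-1}+\RR(f)+o(L^{-\theta})&&\text{if $f$ is a minimizer on $\T_L^d$},\\
\Sigma_N^{-1}&\ge\Sigma^{-1}+\RR(f)+o(L^{-\theta})&&\text{if $f$ is a minimizer on $\R^d$}.
\end{aligned}
\end{equation}
Lemma \ref{LEM:ker} gives $\RR(f)=O(N^{-\theta})$. Choosing minimizers with the uniform decay bound, we get (i).

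Let $d=1$. The intervals of length $1/L$ centered at $n/L$, $|n|\le N$, tile $[-1,1]$. Since $2s>1$, the function $m$ has a H\"older continuous derivative, and the midpoint rule has error $o(1/L)$. As the term $n=0$ is missing from $G_N$, we get $L(G_N-G)(x)\to-\nu^{-1}$ for each $x$, uniformly in $(\kappa,\nu)$. By Lemma \ref{LEM:ker}, Lemma \ref{LEM:cpt}\,(ii), and dominated convergence, both $L\RR(f)$ and $L(N_j)\RR(f_j)$ tend to
\[
-\nu^{-1}|\ft g(0)|^2=-\nu\Sigma^{-2}|\ft f(0)|^2.
\]
Now (ii) follows from \eqref{two}.

Let $d\ge2$ and let $p$ be even. Then $p\ge6$ and $m\in C^2$. Let $\Omega_N$ be the union of the cubes of side $1/L$ centered at $n/L$, $|n|\le N$. By the choice of $L$, we have $|\Omega_N|=|B_1|$. Given a centered minimizer $f=\sum c_ne^{2\pi in\cdot x/L}$ on $\T^d_L$, set
\[
h(x)=f(x)\prod_{k=1}^d\frac{\sin(\pi x_k/L)}{\pi x_k/L},\qquad x\in\R^d.
\]
Then $\ft h$ equals $L^dc_n$ on the cube centered at $n/L$ and vanishes outside $\Omega_N$. The midpoint rule gives $q(h)=\Sigma_N+O(L^{-2})$. Since $|x||f(x)|\les1$ on $\T_L^d$, we also have
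\[
\|h\|_p^p\ge1-CL^{-2}\int_{\T^d_L}|x|^2|f|^pdx\ge1-CL^{-2}.
\]
Let $h^\sharp$ be the function whose Fourier transform is the symmetric decreasing rearrangement of $|\ft h|$, as in Lenzmann and Sok \cite{LS}. Then $h^\sharp=\PP h^\sharp$, and $q(h^\sharp)\le q(h)$ because $m$ is radial and non-decreasing. Moreover, $\|h\|_p^p$ is the value at the origin of a $p$-fold convolution of copies of $\ft h$ and $\overline{\ft h(-\,\cdot)}$. So $\|h^\sharp\|_p\ge\|h\|_p$ by the Brascamp-Lieb-Luttinger inequality \cite{BLL}. Hence $\Sigma\le\Sigma_N+CL^{-2}$.

The same rearrangement shows that $\Sigma$ has a radial minimizer $f$. Since $|x|^2|g|\les|f|^{p-3}\in L^1$, the function $\varphi=|\ft g|^2/m$ is radial and $C^2$. Testing with $g^\flat$, and using \eqref{tail}, $L^{-d}\le L^{-2}$, and the midpoint rule, we get
\[
\Sigma_N^{-1}\ge L^{-d}\sum_{|n|\le N}\varphi(n/L)-CL^{-2}\ge\int_{\Omega_N}\varphi\,d\xi-CL^{-2}.
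\]
The function $\ind_{\Omega_N}-\ind_{B_1}$ has integral zero. It is supported in an $O(L^{-1})$-neighborhood of the unit sphere, on which $\varphi$ is constant up to $O(L^{-1})$. Therefore $\int_{\Omega_N}\varphi=\int_{B_1}\varphi+O(L^{-2})=\Sigma^{-1}+O(L^{-2})$. This proves (iii).
\end{proof}

Set $A(\kappa,\nu)=(\frac12-\frac1p)\Sigma(\kappa,\nu)^\beta$. By a \emph{ground state} with parameters $(\kappa,\nu)$ we mean a function $U=\Sigma^{\frac1{p-2}}f$, where $f$ is a minimizer for $\Sigma(\kappa,\nu)$. It satisfies $q(U)=\|U\|_p^p$. Let $\CC_K(\kappa)$ be the supremum of
\[
E_\kappa(f)=\frac1p\|f\|_p^p-\frac\kappa2\|f\|_{\dot H^s}^2
\]
over $f=\PP f$ with $\|f\|_2=K$. Thus $\CC_K(1)=\CC_K$.

\begin{lemma}\label{LEM:Leg}
If $\CC_K(\kappa)>0$, then
\begin{equation}\label{Leg}
\CC_K(\kappa)=\max_{\nu>0}\Big(\frac{K^2}2\nu-A(\kappa,\nu)\Big).
\end{equation}
The maximizers for $\CC_K(\kappa)$ are exactly the ground states whose parameter $\nu$ attains the maximum in \eqref{Leg}.
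\end{lemma}

\begin{proof}
Let $J_\nu(f)=\frac12q(f)-\frac1p\|f\|_p^p$. If $\|f\|_2=K$, then $E_\kappa(f)=\frac12K^2\nu-J_\nu(f)$. For $0\ne f=\PP f$, the function $t\mapsto J_\nu(tf)$ has a unique maximum on $(0,\infty)$. It is attained where $q(tf)=\|tf\|_p^p$, and its value is $(\frac12-\frac1p)(q(f)/\|f\|_p^2)^\beta\ge A(\kappa,\nu)$.

Take $f=KU/\|U\|_2$, where $U$ is a ground state. We get $\CC_K(\kappa)\ge E_\kappa(f)\ge\frac12K^2\nu-A(\kappa,\nu)$, and the last inequality is strict unless $\|U\|_2=K$. Conversely, let $f=\PP f$, $\|f\|_2=K$, and $E_\kappa(f)>0$. Then $\nu=K^{-2}(\|f\|_p^p-\kappa\|f\|_{\dot H^s}^2)$ is positive, and $q(f)=\|f\|_p^p$ for this $\nu$. Hence $E_\kappa(f)\le\frac12K^2\nu-A(\kappa,\nu)$, with equality only if $f$ is a ground state. Finally, the supremum over $\nu$ is attained, because it is positive and $A(\kappa,\nu)\ges\nu^\beta$ is continuous in $\nu$.
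\end{proof}

\section{Reduction to one parameter}\label{SEC:3}

In this section we prove Theorem \ref{THM:4}. The constants are uniform for $K$ in a compact subset of $(0,\infty)$. For $u\in X_N$, put
\[
F(u)=\frac1p\|u\|_p^p,\qquad W(u)=\Big(\frac12-\frac1p\Big)\|u\|_p^p\ge F(u).
\]
Given $\om$, we regard $(X_N,\nw\cdot)$ as a real Euclidean space. Gradients, traces, and the Lebesgue measure $du$ refer to this structure. Let $\mu_\om$ be its standard Gaussian measure. Then $\mu_0$ is the law of $\PP_Nu$ under $\mu$, and
\begin{equation}\label{tilt}
d\mu_0=\exp\Big(\frac\om2\|u\|_2^2-\Lambda_N(\om)\Big)d\mu_\om.
\end{equation}

\subsection{Upper bound}

\begin{lemma}\label{LEM:key}
Let $\om\ge1$, $\tau\ge1$, and
\[
\UU=\Big\{u\in X_N:\ \|u\|_2\le K,\ (p-1)\sigma_\om\int|u|^{p-2}dx\le\tau\Big\}.
\]
There is $C=C(d,s,p,K,\tau)$, independent of $N$ and $\om$, such that
\[
(2\pi)^{-\frac12\dim_\R X_N}\int_\UU\exp\Big(-\frac12\nw{u-\nabla F(u)}^2\Big)du\le(2\om)^C.
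\]
\end{lemma}

\begin{proof}
For $x\in\T^d$, consider the unit vector
\[
e_x=\sigma_\om^{-1/2}\sum_{0<|n|\le N}(a_n+\om)^{-1}e^{2\pi in\cdot(\,\cdot\,-x)},
\]
and let $\Pi_x$ be the orthogonal projection onto $\mathbb Ce_x$. Then $\nw{\Pi_xh}^2=\sigma_\om^{-1}|h(x)|^2$. Since $0\le F''(u)[h,h]\le(p-1)\int|u|^{p-2}|h|^2$, we have
\begin{equation}\label{Hess}
0\le\nabla^2F(u)\le H_u:=(p-1)\sigma_\om\int_{\T^d}|u(x)|^{p-2}\,\Pi_x\,dx.
\end{equation}
For $u\in\UU$, we have $\tr H_u=2\tau_u$ with $\tau_u\le\tau$.

We first show that $H_u\le\frac12$ on one of a few subspaces of bounded codimension. Let $k=\lceil32\tau^2\rceil$. Given $0\ne u\in\UU$, sample $x_1,\dots,x_k$ independently with density proportional to $|u|^{p-2}$. The operator $\frac{\tau_u}k\sum_i\Pi_{x_i}$ has mean $H_u$, and its variance in the Hilbert-Schmidt norm is at most $2\tau^2/k\le\frac1{16}$. So there are points $x_1,\dots,x_k$ with
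\begin{equation}\label{Maurey}
H_u\le\frac14+\frac\tau k\sum_{i=1}^k\Pi_{x_i}.
\end{equation}
Fix $0<\alpha<\min(1,s-\frac d2)$. If $M\in\N$ and $|x-y|\le\sqrt d/M$, then, as $\sigma_\om\ges\om^{-1}$,
\[
\nw{e_x-\PP_Me_y}^2\les\om\sum_{n\ne0}|n|^{-2s}(|n|/M)^{2\alpha}\les\om M^{-2\alpha}.
\]
Choose $M\le(2\om)^C$ so that the left-hand side is at most $\frac1{4\tau}$. Let $\mathcal F$ be the family of all complex subspaces spanned by $k$ vectors of the form $\PP_Me_y$, $y\in M^{-1}\Z^d/\Z^d$. It has at most $M^{dk}$ elements. Take the subspace $E\in\mathcal F$ given by grid points nearest to $x_1,\dots,x_k$. For $h\in E^\perp$, we have $\nw{\Pi_{x_i}h}^2\le\frac1{4\tau}\nw h^2$. In view of \eqref{Maurey}, $\UU$ is therefore covered by the sets
\[
\UU_E=\big\{u\in\UU:\ \jb{H_uh,h}_{(\om)}\le\tfrac12\nw h^2\ \text{ for all }h\in E^\perp\big\},\qquad E\in\mathcal F.
\]
Each $\UU_E$ is closed and convex, because $p-2\ge1$.

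Fix $E\in\mathcal F$ and $v\in E$. Let $\Pi^\perp$ be the orthogonal projection onto $E^\perp$, and define
\[
T(w)=w-\Pi^\perp\nabla F(v+w),\qquad w\in E^\perp.
\]
On the convex set $\{w:v+w\in\UU_E\}$, \eqref{Hess} shows that $T'=1-B$, where $B$ is symmetric, $0\le B\le\frac12$, and $\tr B\le2\tau$. Hence $T$ is strictly monotone, and thus injective, on this set, and $\det T'\ge e^{-2\tr B}\ge e^{-4\tau}$. For $u=v+w$, we have $\nw{u-\nabla F(u)}\ge\nw{T(w)}$. Changing variables, we obtain
\[
\int_{\{w:\,v+w\in\UU_E\}}e^{-\frac12\nw{u-\nabla F(u)}^2}dw\le e^{4\tau}(2\pi)^{\frac12\dim_\R E^\perp}.
\]
Since $E\subset\PP_MX_N$, the domain of integration is empty unless $\nw v\le((2\pi M)^{2s}+\om)^{1/2}K$. Finally, $\dim_\R E\le2k$. Integrating in $v$ and summing over $E$ proves the lemma.
\end{proof}

\begin{lemma}\label{LEM:shell}
Suppose that $1\le\om\le C_1A_N(\om)$. Then, with $C$ depending on $C_1$,
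\[
\int\ind_{\{\|u\|_2\le K\}}\ind_{\{A_N(\om)-1\le W(u)\le A_N(\om)\}}\,e^{F(u)}d\mu_0\le(2\om)^Ce^{\Psi_{K,N}(\om)}.
\]
\end{lemma}

\begin{proof}
Let $u$ lie in the domain of integration. By \eqref{Holder} and Lemma \ref{LEM:size},
\[
\sigma_\om\int|u|^{p-2}\les\frac{\ell_\om^d}\om A_N(\om)^{1-\frac2{p-2}}\sim\Big(\frac\om{A_N(\om)}\Big)^{\frac2{p-2}}\les1.
\]
Thus $u\in\UU$ for a fixed $\tau$. The condition $W(u)\le A_N(\om)$ means that $\|u\|_p^{p-2}\le S_N(\om)$. Hence H\"older's inequality gives
\[
\nw{\nabla F(u)}^2\le S_N(\om)^{-1}\|u\|_p^{2p-2}\le\|u\|_p^p.
\]
Since $\jb{u,\nabla F(u)}_{(\om)}=\|u\|_p^p$, it follows that
\begin{align*}
F(u)-\frac12\nw u^2+\frac12\nw{u-\nabla F(u)}^2
&=\frac12\nw{\nabla F(u)}^2-\Big(1-\frac1p\Big)\|u\|_p^p\\
&\le-W(u)\le1-A_N(\om).
\end{align*}
Now apply \eqref{tilt} and Lemma \ref{LEM:key}.
\end{proof}

We can now prove the upper bound in Theorem \ref{THM:4}. For integers $j\ge A_N(1)$, define $\om_j\ge1$ by $A_N(\om_j)=j$. We choose an integer $j_0\ge A_N(1)$ such that
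\begin{equation}\label{j0}
j_0\le\Phi_{K,N}+C\qquad\text{and}\qquad\om_j\les j\ \text{ for }j\ge j_0.
\end{equation}
In the critical case, take $j_0=\lceil A_N(1)\rceil\sim1$. Indeed, $\Phi_{K,N}\ge-A_N(0)\ge-C$, and $A_N(\om)\ges\om$ by Lemma \ref{LEM:size}. In the supercritical case, Lemma \ref{LEM:size} with $\om=cN^\gamma$, $c$ small, and the bound $\Lambda_N(cN^\gamma)\les N^d\log N$ show that
\begin{equation}\label{Phibig}
\Phi_{K,N}\ges N^\gamma.
\end{equation}
We take $j_0=\lceil c'N^\gamma\rceil$ with $c'$ small. Then $\om_j^\beta\les jN^d\les j^\beta$ for $j\ge j_0$. So \eqref{j0} holds in both cases.

By Lemma \ref{LEM:shell}, for every integer $J\ge j_0$,
\begin{equation}\label{sum}
\int\ind_{\{\|u\|_2\le K\}}\ind_{\{W(u)>J\}}\,e^{F(u)}d\mu_0\les\sum_{j>J}j^Ce^{\Psi_{K,N}(\om_j)}.
\end{equation}
By \eqref{large}, we have $\Psi_{K,N}(\om_j)\le-j/2$ unless $j\les N^\gamma$. The region $\{W\le j_0\}$ contributes at most $e^{j_0}$ to $Z_{K,N}$. Hence $Z_{K,N}\le N^Ce^{\Phi_{K,N}}$.

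\subsection{Lower bound}

\begin{lemma}\label{LEM:low}
There is $\om_0\ge1$ such that $Z_{K,N}\ges\ell_\om^d\,e^{\Psi_{K,N}(\om)}$ for all $\om\ge\om_0$.
\end{lemma}

\begin{proof}
Let $\phi$ be a centered minimizer for $S_N(\om)$ with $\nw\phi=1$, and let $\alpha=\|\phi\|_2\le\om^{-1/2}$. By Lemma \ref{LEM:size},
\[
|\phi(0)|/\alpha\ge(\|\phi\|_p/\alpha)^\beta\ge(\om/S_N(\om))^{\beta/2}\ge c_0\ell_\om^{d/2}.
\]
Write $u=z\phi+w$, where $z\in\mathbb C$ and $w\perp\mathbb C\phi$. Under $\mu_\om$, the variables $z$ and $w$ are independent, and $z$ has density $\frac1{2\pi}e^{-|z|^2/2}$. The Euler-Lagrange equation gives $\int|\phi|^{p-2}\phi\,\overline w=0$. By the convexity of $F$,
\begin{equation}\label{conv}
F(u)-\tfrac12|z|^2\ge F(z\phi)-\tfrac12|z|^2\ge-A_N(\om).
\end{equation}

Both $\E\|w\|_2^2$ and $\E|w(0)|^2$ are at most $2\sigma_\om\les\om^{\frac d{2s}-1}$. If $\om_0\ge4K^{-2}$ is large, then with probability at least $\frac12$ we have $\|w\|_2\le K/2$ and $|w(0)|\le c_0K/8$. Fix such a $w$, and consider the set of $z$ with
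\[
K-(K\om)^{-1}\le\|z\phi+w\|_2\le K.
\]
This set lies in $\{|z|\ge K/(4\alpha)\}$. Since $z\mapsto\|z\phi+w\|_2$ is $\alpha$-Lipschitz, it meets every ray from the origin in length at least $(K\om\alpha)^{-1}$. Its area is thus at least $\pi/(2\om\alpha^2)\ge\pi/2$. On this set,
\[
\tfrac\om2\|u\|_2^2\ge\tfrac\om2K^2-1\qquad\text{and}\qquad|u(0)|\ge\tfrac18c_0K\ell_\om^{d/2}.
\]
From \eqref{tilt} and \eqref{conv}, we conclude that
\[
Z_{K,N}\cdot\rho_{K,N}\big(|\PP_Nu(0)|\ge\tfrac18c_0K\ell_\om^{d/2}\big)\ge\frac1{8e}e^{\Psi_{K,N}(\om)}.
\]
The measure $\rho_{K,N}$ is translation invariant, so $\int|\PP_Nu(0)|^2d\rho_{K,N}\le K^2$. By Chebyshev's inequality, the probability on the left is $O(\ell_\om^{-d})$.
\end{proof}

For $\om\le\om_0$, we have $\Psi_{K,N}(\om)\le C$, while $Z_{K,N}\ge\mu(\|u\|_2\le K)>0$. Together with Lemma \ref{LEM:low}, this gives $\log Z_{K,N}\ge\Phi_{K,N}-C$. If $\Phi_{K,N}\ges N^\gamma$, then a maximizing $\om$ satisfies $\om\ges N^\gamma$, so that $\ell_\om\sim N$. This completes the proof of Theorem \ref{THM:4}.

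\section{Critical case}\label{SEC:4}

In this section $\gamma=2s$. We take $\kappa=1$ and write $A(\nu)=A(1,\nu)$.

\subsection{Fixed cutoff}

We prove Theorem \ref{THM:1}. Let $K>\|Q\|_2$. Then $E_1(KQ/\|Q\|_2)>0$. By density, there is $f$ with $\|f\|_2=K$, $E_1(f)>0$, and $\ft f$ compactly supported. An $L^2$-preserving dilation does not change the sign of $E_1$, so $\CC_K>0$. By Lemma \ref{LEM:Leg}, $\GG_K$ is not empty, and $\{\nu_U:U\in\GG_K\}$ is the set of maximizers in \eqref{Leg}. This is a compact subset of $(0,\infty)$.

By Theorem \ref{THM:4}, it suffices to prove the expansions for $\Phi_{K,N}$. The quantity $L^{-d}\Lambda_N(\nu L^{2s})$ is a Riemann sum for $\Ss(\nu)$, in which the terms with $|n|\le\eps L$ contribute $O(\eps^d|\log\eps|)$. By \eqref{scale} and Lemma \ref{LEM:comp}\,(i), we therefore have, locally uniformly in $\nu>0$,
\begin{equation}\label{exp}
\begin{split}
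\Psi_{K,N}(\nu L^{2s})&=L^{2s}\Big(\frac{K^2}2\nu-A(\nu)\Big)-N^d(\Ss(\nu)+o(1))\\
&\quad-\Big(\frac12+o(1)\Big)L^{2s}\,\Sigma^{\frac2{p-2}}(\Sigma_N-\Sigma),
\end{split}
\end{equation}
where $\Sigma$ and $\Sigma_N$ are evaluated at $(1,\nu)$. The last term is $O(N^{2s-\theta})$.

For lower bounds on $\Phi_{K,N}$, we take $\nu=\nu_U$ with $U\in\GG_K$. The first term in \eqref{exp} then equals $\CC_KL^{2s}$. In particular, $\Phi_{K,N}\ge(\CC_K-o(1))L^{2s}$.

For upper bounds, let $\nu_NL^{2s}$ be a maximizer of $\Psi_{K,N}$. By the bound just obtained and \eqref{large}, $\nu_N$ stays in a compact subset of $(0,\infty)$. At $\nu=\nu_N$, the first term in \eqref{exp} is at most $\CC_KL^{2s}$. Moreover, every limit point of $\nu_N$ is a maximizer in \eqref{Leg}, so that $\liminf\Ss(\nu_N)\ge\Ss_K$.

These two bounds give
\[
\Phi_{K,N}=\CC_KL^{2s}-(\Ss_K+o(1))N^d+O(N^{2s-\theta}).
\]
Since $L^{2s}=N^{2s}+O(N^{2s-\theta})$, this proves (i).

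Let $d=1$. For each $U\in\GG_K$, the first half of Lemma \ref{LEM:comp}\,(ii) and \eqref{exp} give
\begin{equation}\label{d1}
\Phi_{K,N}\ge\CC_K(N+\tfrac12)^{2s}-\frac{\nu_U}2|\ft U(0)|^2N^{2s-1}-\Ss(\nu_U)N+o(N^{2s-1}+N).
\end{equation}
Conversely, by Lemma \ref{LEM:cpt}, every sequence $N\to\infty$ has a subsequence along which $\nu_N\to\nu$ and centered minimizers for $\Sigma_N(1,\nu_N)$ converge to a minimizer $f$ for $\Sigma(1,\nu)$. By Lemma \ref{LEM:Leg}, $U=\Sigma^{\frac1{p-2}}f$ belongs to $\GG_K$, and $\nu_U=\nu$. Along this subsequence, the second half of Lemma \ref{LEM:comp}\,(ii) gives the reverse of \eqref{d1} for this $U$. This proves (ii).

Finally, let $d\ge2$ and let $p$ be even. Then $s\ge d$, and so $N^d\le N^{2s-2}$. Lemma \ref{LEM:comp}\,(iii) and \eqref{exp}, used at a fixed $\nu_U$ and at $\nu_N$, give $\Phi_{K,N}=\CC_KL^{2s}+O(N^{2s-2})$. Since
\[
L^{2s}=N^{2s}\Big(1+\frac{\Delta_d(N)}{|B_1|N^d}\Big)^{\frac{2s}d}=N^{2s}+\frac{2s}{d|B_1|}N^{2s-d}\Delta_d(N)+O(N^{2s-2\theta}),
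\]
we obtain (iii). The proof of Theorem \ref{THM:1} is complete.

\subsection{The action near the threshold}

For the rest of this section, $d=s=1$ and $p=6$. We may take $Q(x)=3^{1/4}(\cosh2x)^{-1/2}$, which solves $-Q''+Q=Q^5$. Put
\[
V=\|Q\|_6^6=\|Q\|_{H^1}^2=\tfrac32\|Q\|_2^2.
\]
Euler's beta integral gives $\ft Q(\xi)=3^{1/4}(8\pi)^{-1/2}|\Gamma(\frac14+\frac{i\pi\xi}2)|^2$. By Stirling's formula,
\begin{equation}\label{Qhat}
\ft Q(0)^2=b-2,\qquad(1+4\pi^2\xi^2)\ft Q(\xi)^2=(4\sqrt3\pi^2+o(1))|\xi|e^{-\pi^2|\xi|}\quad\text{as }|\xi|\to\infty.
\end{equation}

We recall the sharp Sobolev inequality $V^{2/3}\|h\|_6^2\le\|h\|_{H^1(\R)}^2$, whose optimizers are the multiples of translates of $Q$. We also need its stable form: for real-valued $h$,
\begin{equation}\label{stab}
\inf_{c,a\in\R}\|h-cQ(\cdot-a)\|_{H^1(\R)}^2\les\|h\|_{H^1(\R)}^2-V^{2/3}\|h\|_6^2.
\end{equation}
This follows from the argument of Bianchi and Egnell \cite{BE}; see also \cite{CFL}. Indeed, optimizing sequences are precompact up to translations \cite{Lions}. So it suffices to consider $h=Q+w$, with $w$ small and $H^1$-orthogonal to $Q$ and $Q'$. The right-hand side of \eqref{stab} is then $\|w\|_{H^1}^2-5\int Q^4w^2+O(\|w\|_{H^1}^3)$. By Sturm's theorem, $Q$ and $Q'$ are the first two eigenfunctions of $-w''+w=tQ^4w$, with simple eigenvalues $t=1$ and $t=5$. Hence the quadratic part is coercive.

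Define
\[
h_N(\ld)=\frac2{\ld^2}\big(A_N(\ld^2)+\Lambda_N(\ld^2)\big)-\|Q\|_2^2,\qquad r=\frac{\pi^2N}\ld,
\]
so that
\begin{equation}\label{Psih}
\Psi_{K_N,N}(\ld^2)=\frac{\ld^2}2\big(\delta_N-h_N(\ld)\big)=\frac{\pi^4N^2}{2r^2}\big(\delta_N-h_N(\ld)\big).
\end{equation}

\begin{lemma}\label{LEM:h}
As $\min(\ld,r)\to\infty$,
\[
\pi^2Nh_N(\ld)=br-1+(8\sqrt3+o(1))Nre^{-r}+O(r\ld^{-1/2}+r^{-1}).
\]
\end{lemma}

\begin{proof}
We work on $\T_\ld=\R/\ld\Z$. Let $\Pi$ be the projection onto the excluded frequencies $n/\ld$, namely those with $n=0$ or $|n|>N$. By scaling,
\[
A_N(\ld^2)=\tfrac13\ld^2S^{3/2},\qquad\text{where}\quad S=\min_{\Pi f=0}\|f\|_{H^1(\T_\ld)}^2/\|f\|_6^2.
\]
Let $Q_\ld$ be the periodization of $Q$, and let $g_0=Q_\ld-Q_\ld''$, which is the periodization of $Q^5$. By \eqref{Qhat},
\begin{equation}\label{EE}
\begin{split}
\EE:=\|\Pi g_0\|_{H^{-1}}^2&=\frac1\ld\sum_{n=0\text{ or }|n|>N}\Big(1+\frac{4\pi^2n^2}{\ld^2}\Big)\ft Q\Big(\frac n\ld\Big)^2\\
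&=\frac{b-2}\ld+\frac{8\sqrt3+o(1)}{\pi^2}\,re^{-r}.
\end{split}
\end{equation}
We claim that
\begin{equation}\label{claim}
V^{5/3}S^{-1}=V-\EE\big(1+O(\ld^{-1/2}+r^{-2})\big).
\end{equation}

By duality, $S^{-1}=\sup_g\|(1-\Pi)g\|_{H^{-1}}^2/\|g\|_{6/5}^2$. Up to errors $O(e^{-c\ld})$, we have $\|g_0\|_{H^{-1}}^2=V$ and $\|g_0\|_{6/5}^2=V^{5/3}$. Taking $g=g_0$ gives the inequality ``$\ge$'' in \eqref{claim}.

For the converse, let $f$ be a minimizer for $S$ with $\|f\|_6^6=V$. We may take $f$ real-valued, since $\|f\|_6^2\le\|\operatorname{Re}f\|_6^2+\|\operatorname{Im}f\|_6^2$. By what we just proved, $\|f\|_{H^1}^2=SV^{1/3}\le V+C\EE$. With $g=f^5$, the Euler-Lagrange equation gives
\begin{equation}\label{split}
V^{5/3}S^{-1}=\|g\|_{H^{-1}(\T_\ld)}^2-\|\Pi g\|_{H^{-1}(\T_\ld)}^2.
\end{equation}
By averaging, there is $x_0\in\T_\ld$ such that
\[
f(x_0)^2+\int_{\T_\ld}f(x)^2e^{-\dist(x,x_0)}dx\les\ld^{-1}.
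\]
Let $J=[x_0,x_0+\ld]$. The Green function of $1-\partial_x^2$ on $\T_\ld$ is $\frac12\sum_{j\in\Z}e^{-|x-j\ld|}$. For $x,y\in J$ and $j\ne0$, we have $|x-y-j\ld|\ge\dist(x,\partial J)+\dist(y,\partial J)+(|j|-1)\ld$. Therefore, by the dual form of the sharp Sobolev inequality on $\R$,
\begin{equation}\label{first}
\|g\|_{H^{-1}(\T_\ld)}^2\le\|g\ind_J\|_{H^{-1}(\R)}^2+C\Big(\int_J|g|e^{-\dist(x,\partial J)}dx\Big)^2\le V+C\ld^{-2}.
\end{equation}

Extend $f|_J$ to a function $\tilde f$ on $\R$ by setting $\tilde f(x)=f(x_0)e^{-\dist(x,J)}$ outside $J$. Since $\ld^{-1}\les\EE$, we have $\|\tilde f\|_{H^1}^2\le V+C\EE$ and $V\le\|\tilde f\|_6^6\le V+C\EE$. By \eqref{stab}, after a translation and a change of sign, $\|\tilde f-Q\|_{H^1(\R)}^2\les\EE$. In particular, $\|Q\|_{L^2(\R\setminus J)}^2\les\EE$. Since $|Q'|\les Q\sim e^{-|x|}$, this implies that $0\in J$ and
\[
\|Q_\ld-Q\|_{H^1(J)}\les e^{-\dist(0,\partial J)}\les\EE^{1/2}.
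\]
Hence $\|f-Q_\ld\|_{H^1(\T_\ld)}\les\EE^{1/2}$. As $Q_\ld^5-g_0$ is $O(e^{-c\ld})$ in $L^1\cap H^1$, we get $\|g-g_0\|_{L^1\cap H^1}\les\EE^{1/2}$. Consequently,
\[
\|\Pi(g-g_0)\|_{H^{-1}}\les\ld^{-1/2}\|g-g_0\|_1+r^{-2}\|g-g_0\|_{H^1}\les(\ld^{-1/2}+r^{-2})\EE^{1/2}.
\]
Together with \eqref{split} and \eqref{first}, this proves \eqref{claim}.

It follows from \eqref{claim} that
\[
2\ld^{-2}A_N(\ld^2)=\tfrac23S^{3/2}=\|Q\|_2^2+\EE\big(1+O(\ld^{-1/2}+r^{-2})\big).
\]
Finally, the product formula for $\sinh$ gives
\begin{align*}
\Lambda_N(\ld^2)&=2\log\frac{\sinh(\ld/2)}{\ld/2}-2\sum_{n>N}\log\Big(1+\frac{\ld^2}{4\pi^2n^2}\Big)\\
&=\ld+O(\log\ld)-\frac{\ld^2}{2\pi^2N}\big(1+O(r^{-1})\big).
\end{align*}
Combining these two formulas with \eqref{EE} proves the lemma.
\end{proof}

\subsection{The critical window}

We prove Theorem \ref{THM:2}. By Lemma \ref{LEM:h}, there are $\ld_0\ge16$ and $r_0$ such that
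\begin{equation}\label{h1}
h_N(\ld)\ge\ld^{-1}+e^{-r}\qquad\text{if }\ld\ge\ld_0\text{ and }r\ge r_0.
\end{equation}
Moreover, there is $c_1>0$ such that, for large $N$,
\begin{equation}\label{h2}
h_N(\ld)\ge c_1\qquad\text{if }r\le r_0.
\end{equation}
To see this, write $\ld^2=\nu L^2$, so that $\nu\ges1$. For large $\nu$, \eqref{h2} follows from Lemma \ref{LEM:size}. For $\nu$ in a compact set, \eqref{scale} and Lemma \ref{LEM:comp}\,(i) give $h_N(\ld)\ge2A(\nu)/\nu-\|Q\|_2^2-o(1)$. The sharp Sobolev inequality and scaling give $2A(\nu)/\nu\ge\|Q\|_2^2$. This inequality is strict, because $\Sigma(1,\nu)$ is attained and $\ft Q$ does not have compact support. By continuity, \eqref{h2} follows. In particular, $h_N(\ld)\ge\ld^{-1}$ for all $\ld\ge\ld_0$ when $N$ is large.

Let $r_*=\log(8\sqrt3\,b^{-1}N\log N)$, so that $\pi^2N\delta_N^*=b(r_*+1)-1$. We claim that
\begin{equation}\label{h3}
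h_N(\pi^2N/r_*)=\delta_N^*+o(N^{-1}),\qquad\inf_{\ld\ge\ld_0}h_N(\ld)=\delta_N^*+o(N^{-1}).
\end{equation}
The first statement follows directly from Lemma \ref{LEM:h}. For the second, suppose that $\ld\ge\ld_0$ and $h_N(\ld)\le2\delta_N^*$. By \eqref{h1} and \eqref{h2},
\begin{equation}\label{range}
(1-o(1))\log N\le r\les\log N.
\end{equation}
With $y=r-r_*$, Lemma \ref{LEM:h} then gives
\[
\pi^2Nh_N(\ld)\ge br_*-1+b\big(y+(1-o(1))e^{-y}\big)-o(1)\ge b(r_*+1)-1-o(1).
\]
This proves \eqref{h3}.

\begin{proof}[Proof of Theorem \ref{THM:2}\,\textup{(i)}]
Let $N$ be large and $\ld\ge\ld_0$. If $h_N(\ld)\ge2\delta_N^*$, then $h_N(\ld)-\delta_N\ge\frac12h_N(\ld)\ge\frac1{2\ld}$. Otherwise $\ld\sim N/\log N$ by \eqref{range}, and $h_N(\ld)-\delta_N\ges N^{-1}$ by \eqref{h3}. In both cases, \eqref{Psih} gives
\[
\Psi_{K_N,N}(\ld^2)\le-\ld^{1/2}.
\]
By Lemma \ref{LEM:size}, $\om_j\sim j$ as long as $\om_j\le C_0N^2$. Using \eqref{large} for the remaining $j$, we get $\Psi_{K_N,N}(\om_j)\le-cj^{1/4}$ for all $j\ge C$. Hence the right-hand side of \eqref{sum} tends to $0$ as $J\to\infty$, uniformly for large $N$. It follows that the functions
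\[
\ind_{\{\|\PP_Nu\|_2\le K_N\}}e^{F(\PP_Nu)}
\]
are uniformly integrable with respect to $\mu$. Almost surely, $\PP_Nu\to u$ in $L^6$ and $\|u\|_2\ne\|Q\|_2$. So these functions converge to $\ind_{\{\|u\|_2\le\|Q\|_2\}}e^{F(u)}$ almost surely, and hence in $L^1(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:2}\,\textup{(ii)}]
Let $Y_N=\frac{\pi^4N^2(\delta_N-\delta_N^*)}{2(\log\delta_N)^2}$. Then $Y_N\ges N/(\log N)^2$. By Theorem \ref{THM:4}, it suffices to show that $\Phi_{K_N,N}=(1+o(1))Y_N$.

For $\ld\le\ld_0$, we have $\Psi_{K_N,N}(\ld^2)\le C$. If $\ld\ge\ld_0$ and $\Psi_{K_N,N}(\ld^2)>0$, then $h_N(\ld)<\delta_N$, and so $r\ge|\log\delta_N|$ by \eqref{h1} and \eqref{h2}. Now \eqref{Psih} and \eqref{h3} give $\Phi_{K_N,N}\le(1+o(1))Y_N$.

For the lower bound, fix $\eps>0$ and choose $\ld$ so that $r=\min(r_*,(1+\eps)|\log\delta_N|)$. If $r=r_*$, then $\delta_N-h_N(\ld)=(1+o(1))(\delta_N-\delta_N^*)$ by \eqref{h3}. If $r<r_*$, then $\delta_N\ges(N\log N)^{-\frac1{1+\eps}}$, and Lemma \ref{LEM:h} gives
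\[
\delta_N^*+h_N(\ld)\les N^{-1}\log N+\delta_N^{1+\eps}|\log\delta_N|=o(\delta_N).
\]
In both cases, \eqref{Psih} shows that $\Phi_{K_N,N}\ge((1+\eps)^{-2}-o(1))Y_N$. Letting $\eps\to0$ finishes the proof.
\end{proof}

\section{Supercritical case}\label{SEC:5}

We prove Theorem \ref{THM:3}. Here $\gamma>2s$, and we take $\kappa=L^{2s-\gamma}$, which tends to $0$.

We first note that optimizing sequences for Bernstein's inequality are precompact in $L^2$ up to translations. Let $f_j=\PP f_j$, $\|f_j\|_2=1$, and $\|f_j\|_p^p\to C_B$. After translating, $|f_j(0)|\ges1$. A subsequence then converges, weakly in $L^2$ and pointwise, to some $f\ne0$. By the Brezis-Lieb lemma,
\[
C_B\le C_B\big(\|f\|_2^p+(1-\|f\|_2^2)^{p/2}\big).
\]
Since $p>2$, this forces $\|f\|_2=1$. So the convergence is strong in $L^2$, and hence in $L^p$ and $\dot H^s$. In particular, optimizers exist and $T_B$ is attained.

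Testing with such an optimizer gives $\CC_K(\kappa)\ge C_B\frac{K^p}p-\kappa T_B\frac{K^2}2$, which is positive for small $\kappa$. Let $Kf_\kappa$ be a maximizer for $\CC_K(\kappa)$; it exists by Lemma \ref{LEM:Leg}. Then $\|f_\kappa\|_p^p\to C_B$ as $\kappa\to0$, and so $\liminf\|f_\kappa\|_{\dot H^s}^2\ge T_B$ by the compactness above. Since $\|f_\kappa\|_p^p\le C_B$, we obtain
\begin{equation}\label{Ckappa}
\CC_K(\kappa)=C_B\frac{K^p}p-\kappa\,T_B\frac{K^2}2+o(\kappa).
\end{equation}

By \eqref{large} and \eqref{Phibig}, the maximizers of $\nu\mapsto\Psi_{K,N}(\nu L^\gamma)$ lie in a fixed compact interval $I\subset(0,\infty)$. Enlarging $I$, we may assume the same for the maximizers in \eqref{Leg}, since $\CC_K(\kappa)\ges1$ and $A(\kappa,\nu)\ges\nu^\beta$. For $\nu\in I$, we have $\Lambda_N(\nu L^\gamma)\les N^d\log N$. Hence Theorem \ref{THM:4}, \eqref{scale}, Lemma \ref{LEM:comp}\,(i), and Lemma \ref{LEM:Leg} give
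\[
\log Z_{K,N}=L^\gamma\,\CC_K(L^{2s-\gamma})+O(N^{\gamma-\theta})+O(N^d\log N).
\]
We have $L=N(1+O(N^{-\theta}))$ and $N^d\log N=o(N^{2s})$. Theorem \ref{THM:3} now follows from \eqref{Ckappa}.

\end{document}
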